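# On the set of growth constants of graph classes that avoid forbidden minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of labelled $n$-vertex graphs that avoid given forbidden minors, divided by $n!$, grows at most exponentially. The base of this exponential is the growth constant of the class. Bernardi, Noy and Welsh left open whether there is an infinite decreasing sequence of growth constants. We prove that there is none. More precisely, the growth constants form a closed well-ordered set of reals, whose order type is exactly the maximal order type of the graph minor relation. The proof rests on two-sided bounds obtained by gluing pieces with the same boundary behaviour, a method that Blondel, Jungers and Protasov used for the capacity of codes. The bounds also allow the growth constant to be computed to any accuracy from the forbidden minors. For every fixed real $r$, we show that one can decide in polynomial time whether the growth constant exceeds $r$. Finally, we list all growth constants up to the first accumulation point, which is about $2.125$.

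## I. Introduction

For a nonempty set $\mathcal H$ of finite simple graphs, let $\mathrm{Ex}(\mathcal H)$ be the class of graphs with no minor in $\mathcal H$. These are the *proper minor-closed classes*. The graph minor theorem [3] states that in every infinite sequence of graphs, some graph is a minor of a later one. Hence $\mathcal H$ can always be taken finite.

Let $g_n$ be the number of graphs of such a class $\mathcal G$ with vertex set $\{1,\dots,n\}$. The *growth constant*
$$\gamma(\mathcal G)=\limsup_{n\to\infty}\,(g_n/n!)^{1/n}$$
is finite [5]. We study the set $\Gamma$ of all growth constants of proper minor-closed classes.

For instance, there are $n!/2$ paths on $n\ge 2$ vertices, so $\gamma(\mathcal G)\ge1$ if $\mathcal G$ contains all paths. Otherwise $\gamma(\mathcal G)=0$ [2]. Forests of caterpillars have growth constant $\xi\approx1.763$, the inverse of the positive root of $xe^x=1$. Forests have growth constant $e$, and planar graphs about $27.23$ [7].

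The set $\Gamma$ is countable, but it is very rich. Call a sequence of graphs $(G_\alpha)_{\alpha<\lambda}$, indexed by an ordinal, *progressive* if no term is a minor of an earlier term. The supremum $\mathbf o$ of the lengths of such sequences is the *maximal order type* [12] of the minor relation.

**Proposition 1.** *If there is a progressive sequence of length $\lambda$, then $\Gamma$ has a subset of order type $\lambda$.*

*Proof.* We use the following lemma of [2], derived there from [6]. If all excluded minors of $\mathcal A$ are 2-connected and $H\in\mathcal A$ is 2-connected, then $\gamma(\mathcal A\cap \mathrm{Ex}(H))<\gamma(\mathcal A)$.

Let $G^+$ be $G$ with a new vertex adjacent to all others. Deleting any one vertex of $G^+$ leaves a graph that contains $G$. So if $G^+$ is a minor of $G'^+$, then $G$ is a minor of $G'$. The 2-connected graphs $H_\alpha=G_\alpha^{+++}$ therefore form a progressive sequence.

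Let $\mathcal A_\alpha$ consist of the graphs in which every 2-connected subgraph is a minor of some $H_\eta$ with $\eta<\alpha$. This class is minor-closed, its excluded minors are 2-connected, and it does not contain $H_\alpha$. For $\alpha<\alpha'$ we have $H_\alpha\in\mathcal A_{\alpha'}$ and $\mathcal A_\alpha\subseteq\mathcal A_{\alpha'}\cap\mathrm{Ex}(H_\alpha)$. Hence $\gamma(\mathcal A_\alpha)<\gamma(\mathcal A_{\alpha'})$. ∎

The study of $\Gamma$ was begun by Bernardi, Noy and Welsh [2]. They proved that $\Gamma$ is closed under doubling, has limit points, and misses the intervals $(0,1)$ and $(1,\xi)$. They knew of no other gap, and left open whether $\Gamma$ contains an infinite decreasing sequence. The graph minor theorem does not answer this directly, because it compares graphs and the question compares classes. For permutation classes the answer is different: their growth rates contain a half-line [16].

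The closest earlier results concern the limiting edge density of a minor-closed class. Eppstein [8] proved that these densities form a closed well-ordered set, and Kapadia and Norin [9] proved that they are rational. Obstructions for small densities are studied in [10]. A density can be witnessed by one graph of each size, whereas a growth constant depends on exponentially many.

Our approach comes from coding theory. Blondel, Jungers and Protasov [1] bound the capacity of codes that avoid forbidden differences by keeping the code words with the most frequent prefix and suffix, and concatenating them freely with buffers in between. Only a constant factor is lost, so the lower bound meets the upper bound. They also show that positive capacity always has a single finite witness, which leads to a polynomial time test. We replace code words by small rooted graphs called tiles, prefixes and suffixes by small rooted minors, and buffers by bridges. This shows that every inequality $\gamma(\mathcal G)>r$ is witnessed by a single tile, and the graph minor theorem does apply to tiles.

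Our main results are that $\Gamma$ is well-ordered with order type exactly $\mathbf o$ (Theorem 2) and that $\Gamma$ is closed (Theorem 3). In particular, every growth constant is followed by a gap. We also give an approximation algorithm (Corollary 2), a polynomial time test for each fixed threshold (Corollary 3), and the list of the smallest growth constants (Theorem 5).

The definition of $\Gamma$ in [2] requires the upper limit to be a limit, which is conjectured there to be automatic. Our bounds give this in passing, so the two definitions agree. We do not settle another question from [2], namely whether $\Gamma$ contains a positive algebraic number that is not a power of $2$.

## II. Growth constants and products of tiles

We count graphs, possibly with marked vertices or edges, up to isomorphism and with *weight* $w(G)=1/|\mathrm{Aut}(G)|$. The weight of a set is the sum of the weights of its members. If $\mathcal G_n$ is the set of $n$-vertex graphs in $\mathcal G$, then $w(\mathcal G_n)=g_n/n!$.

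By the orbit-stabilizer theorem, if a structure can be marked in $M$ ways, its marked versions together have $M$ times its weight. We use this in the following form.

**Marking principle.** Suppose that each member of $\mathcal A$ is encoded by a marked member of $\mathcal B$, which determines it and has no more automorphisms than it. If each member of $\mathcal B$ has at most $M$ markings, then $w(\mathcal A)\le Mw(\mathcal B)$.

A *tile* is a graph with the following data:

- an ordered list of $a\ge0$ distinct, pairwise nonadjacent vertices, the *apexes*, whose deletion leaves a nonempty connected graph, the *body*;
- two vertices of the body, possibly equal, the *entry* and the *exit*.

These $a+2$ vertices are the *roots*. The *size* of the tile is the number of vertices of its body.

If $R$ and $R'$ have the same number of apexes, the *product* $RR'$ is obtained from disjoint copies by identifying corresponding apexes and adding a *link edge* from the exit of $R$ to the entry of $R'$. It has the entry of $R$ and the exit of $R'$.

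Let $\langle R\rangle$ be the class of all minors of the graphs $R^l$, $l\ge1$, and put $\gamma(R)=\gamma(\langle R\rangle)$. Link edges are bridges of the body. Hence, for $t\ge3$,
$$\text{if the body of $R$ has no $K_t$ minor, then } K_{t+a}\notin\langle R\rangle. \tag{1}$$
In particular $\langle R\rangle$ is proper. We call $R$ *repeatable* in $\mathcal G$ if $\langle R\rangle\subseteq\mathcal G$. We call it *full* if no apex is isolated. Deleting the isolated apexes preserves repeatability and does not change $\gamma(R)$.

A *model* of $J$ in $G$ assigns disjoint connected *branch sets* of $G$ to the vertices of $J$, so that adjacent vertices get adjacent sets. For graphs with lists of roots of the same length, we write $J\preceq G$ if there is a model in which the branch set of the $i$th root of $J$ contains the $i$th root of $G$, for every $i$.

Contracting a body shows that $R\preceq RR'$ and $R'\preceq RR'$. Taking unions of models shows that $R_1\preceq R_1'$ and $R_2\preceq R_2'$ imply $R_1R_2\preceq R_1'R_2'$. In particular, $R\preceq R'$ implies $\langle R\rangle\subseteq\langle R'\rangle$.

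**Lemma 1.** *Let $\mathcal B$ be a set of tiles of size $s$ with $a$ apexes, and let $\mathcal B^l$ be the set of products of $l$ members of $\mathcal B$. Then*
$$w(\mathcal B^l)\ge \big(w(\mathcal B)/(es)\big)^l .$$
*If each $B\in\mathcal B$ satisfies $B\preceq R^j$ for some $j$, then*
$$\gamma(R)\ge\liminf_{n\to\infty} w(\langle R\rangle_n)^{1/n}\ge\big(w(\mathcal B)/(es)\big)^{1/s}.$$

*Proof.* A product with its link edges marked determines its sequence of factors, and its automorphism group is the product of theirs. The body has at most $ls-1$ bridges, so there are at most $\binom{ls-1}{l-1}\le(es)^l$ markings. This proves the first inequality.

Under the second hypothesis, the graphs underlying $\mathcal B^l$ belong to $\langle R\rangle$. They still do after we add fewer than $s$ isolated vertices, which lets us reach every large $n$. Adding these vertices and forgetting the roots loses at most a factor polynomial in $n$. ∎

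Now fix $\mathcal G=\mathrm{Ex}(\mathcal H)$, and let $h\ge3$ bound the number of vertices of each graph in $\mathcal H$. Then $K_h\notin\mathcal G$.

The *type* of a tile $R$ with $a<h$ apexes is the set of rooted graphs $J\preceq R$ with at most $h+a+2$ vertices. This is a version of the folio of Robertson and Seymour [4]. The number of types, over all $a<h$, is at most a computable constant $F=F(h)$.

**Lemma 2.** *Replacing a factor of a product by a tile of the same type does not affect membership in $\mathcal G$. A tile $R$ with fewer than $h$ apexes is repeatable if and only if $R^{F+1}\in\mathcal G$.*

*Proof.* Take a model of some $H\in\mathcal H$ in a product that has $R$ as a factor. Intersect the branch sets with $R$ and split them into connected components. Each component contains a root of $R$ or is a whole branch set. Add the unused roots as singletons. These sets, with their adjacencies in $R$, form a model of a rooted graph $J\preceq R$ with at most $h+a+2$ vertices.

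If $R'$ has the same type, then $J\preceq R'$. The rest of the product is attached only at the roots. Substituting the model of $J$ in $R'$ therefore gives a model of $H$ in the new product. By symmetry, the first claim follows.

Two powers $R^i,R^j$ with $1\le i<j\le F+1$ have the same type. So for $l\ge j$ we have $R^l\in\mathcal G$ if and only if $R^{l-(j-i)}\in\mathcal G$. This gives the second claim. ∎

## III. Upper and lower bounds

Let $b_s$ be the weight of the set of tiles of size $s$, with fewer than $h$ apexes, that are repeatable in $\mathcal G$. Put
$$\beta_s=\big(b_s/(eFs)\big)^{1/s}.$$
By Lemma 2, these numbers can be computed from $\mathcal H$.

**Theorem 1.** *There are computable functions $c'(h)$ and $s_0(k)$ such that, for every integer $k\ge2$,*
$$\sup_s\beta_s\ \le\ \gamma(\mathcal G)\ \le\ k^{c'/\sqrt k}\,\max\{1,\beta_1,\dots,\beta_{s_0(k)}\}.$$

For codes, the upper bound comes from cutting a word into subwords. A graph can also be cut into small pieces, but these need not be repeatable. We will show that the pieces that are not repeatable carry almost no information. This requires three lemmas. The first collects known facts (see [17] for (b) and [18] for (d)). We recall the arguments to show that the constant is computable.

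**Lemma 3.** *There is a computable $c=c(h)\ge1$ such that the following hold for $n$-vertex graphs $G$ with no $K_h$ minor.*

*(a) $G$ has at most $cn$ edges.*

*(b) For each $k$ there is a set $X$ of at most $cn/\sqrt k$ vertices, containing all vertices of degree above $k$, such that every component of $G-X$ has at most $k$ vertices.*

*(c) For every vertex set $X$, the components of $G-X$ have at most $c|X|+1$ distinct neighbourhoods.*

*(d) There are at most $c^n$ such graphs up to isomorphism.*

*Proof.* Part (a) is Mader's theorem [13], with an explicit constant $c_0$. We also use the separator theorem [14]: the vertices of $G$ can be partitioned into a set of size $\sigma\le h^{3/2}\sqrt n$ and two mutually nonadjacent sets of size at most $2n/3$.

For (b), apply this repeatedly to components with more than $k$ vertices, and charge each separator equally to the vertices of its component. Each vertex is charged at most $h^{3/2}k^{-1/2}\sum_{j\ge0}(2/3)^{j/2}$. Then add the at most $2c_0n/k$ vertices of degree above $k$.

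For (c), take one component for each neighbourhood and process them in turn. If the neighbourhood has two vertices that are not yet adjacent, contract the component onto one of them. This happens at most $c_0|X|$ times. The other neighbourhoods are cliques of the final graph on $X$. That graph is $2c_0$-degenerate, so it has at most $4^{c_0}|X|+1$ cliques.

For (d), let $u_n$ be the number of graphs. Each is glued, in one of at most $n^{2\sigma}$ ways, from two graphs with $n_1,n_2\ge n/3$ vertices, where $n_1+n_2=n+\sigma$. We have $n_1^{3/4}+n_2^{3/4}\ge1.17\,n^{3/4}$. So the bound $\log u_n\le C(n-n^{3/4})$ propagates by induction beyond a computable value of $n$, for every $C\ge1$. Choose $C$ to cover the smaller values. ∎

Let $Z$ be a set of vertices of a graph. A *$Z$-chain of length $\ell$* is a sequence of $\ell$ disjoint connected vertex sets, each meeting $Z$, with consecutive sets adjacent. Part (c) of the next lemma is a form of a result of Hodor, La, Micek and Rambaud [11].

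**Lemma 4.** *(a) A graph with a $Z$-chain of length $\ell$ has a subtree of maximum degree at most $3$ containing at least $\ell$ vertices of $Z$.*

*(b) Given $\Delta$ and $\ell$, every connected graph of maximum degree at most $\Delta$ with $|Z|$ large enough has a $Z$-chain of length $\ell$.*

*(c) If the longest $Z$-chains of a connected graph have length $\ell\ge1$, then some set of at most $\ell$ vertices meets all of them.*

*Proof.* (a) Take a path that runs through the sets in order. Within each set, join a vertex of $Z$ to it by a shortest path.

(b) Take a minimal subtree containing $Z$ and suppress its vertices of degree $2$ outside $Z$. The result is a large tree of bounded degree, so it has a long path between two leaves. Each vertex of this path is in $Z$ or has a side branch that meets $Z$.

(c) Any two longest chains intersect. Otherwise, join them by a shortest path and keep the longer half of each, including the set where the path attaches. This gives a chain of length at least $\ell+1$.

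Take a depth-first search tree and a lowest vertex $u$ whose descendants, including $u$, contain a longest chain. Let $Q$ be the tree path from the root to $u$. A longest chain that avoids $Q$ still meets the descendants of $u$, so it lies within the subtree of one child of $u$. This contradicts the choice of $u$. Thus every longest chain contains a path from $Q$ to $Z$.

There are no $\ell+1$ disjoint paths from $Q$ to $Z$, since together with $Q$ they would give a longer chain. Menger's theorem gives the required set. ∎

**Lemma 5.** *For all $\ell,p,q$ and $\varepsilon>0$ there is a constant $C$ with the following property. Let $S$ be an $m$-vertex graph whose vertices and edges are coloured with $p$ colours. Let $Z$ be a union of vertex colour classes, with no $Z$-chain longer than $\ell$. Then the maps $Z\to\{1,\dots,q\}$ form at most $Ce^{\varepsilon m}$ orbits under the automorphisms of the coloured graph $S$.*

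*Proof.* We use induction on $\ell$. For $\ell=0$ the set $Z$ is empty.

Suppose first that $S$ is connected. By Lemma 4(c), we can delete a set $Y$ of at most $\ell$ vertices so that no chain of length $\ell$ remains. Record in the colour of each remaining vertex its coloured adjacency to each vertex of $Y$. The number of colours stays bounded, and automorphisms of the recoloured graph $S-Y$ extend to $S$. By induction, there are at most $q^\ell C'e^{\varepsilon m/4}$ orbits. This is at most $e^{\varepsilon m/2}$ once $m$ exceeds some constant $m_0$.

In general, the components with more than $m_0$ vertices together contribute a factor of at most $e^{\varepsilon m/2}$. The other components, with their maps, fall into a bounded number of isomorphism classes. Only the multiplicities of these classes matter, so they contribute a factor polynomial in $m$. ∎

*Proof of Theorem 1.* We begin with the lower bound. Suppose that $b_s>0$. Among the tiles counted by $b_s$, some type class $\mathcal B$ has weight at least $b_s/F$. By Lemma 2, every product of members of $\mathcal B$ is repeatable. Let $R_s$ be the product of all members of $\mathcal B$. Each of them is $\preceq R_s$, so Lemma 1 gives
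$$\beta_s\le\gamma(R_s)\le\gamma(\mathcal G). \tag{2}$$

For the upper bound, fix $k$. The constants $c_1,c_2$ below depend computably on $h$ alone.

*Step 1: patches.* A *patch* is a graph with an ordered list of $t\le k^2$ distinct, pairwise nonadjacent *terminals* and $s\ge1$ *interior* vertices. We require that each component of the interior has at most $k$ vertices and is adjacent to every terminal.

For given $t$ there are at most $T=k2^{k^2+k^3}$ kinds of components. So there are at most $(s+1)^T$ patches with parameters $s,t$. Choose $s_1$ such that $(s+1)^T\le e^{s/k}$ for all $s>s_1$. Put $s_0=s_1+k^2$ and $\beta=\max\{1,\beta_1,\dots,\beta_{s_0}\}$. By (2) and Lemma 3(d), $\beta\le c$.

A patch *yields* any tile obtained from it by declaring some terminals to be apexes and choosing an entry and an exit. Call a patch *good* if $s>s_1$ or if it yields a repeatable tile, and *bad* otherwise. This does not depend on the order of the terminals. There are finitely many bad patches.

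Let $p(s,t)$ be the weight of the good patches with parameters $s,t$. A tile yielded by a patch is full. If it is repeatable, it has fewer than $h$ apexes, since otherwise its $h$th power has a $K_{h,h}$ minor and hence a $K_h$ minor. Marking the terminals in the tile gives, for $s\le s_1$,
$$p(s,t)\le(s+t)^t\sum_{0\le a\le\min(t,h-1)}b_{s+t-a}\le eFh\,(s+t)^{t+1}\beta^{s+t}.$$
The inequality $y\le e^y$ gives $(s+t)^{t+1}\le(k(t+1))^{t+1}e^{(s+t)/k}$. Therefore
$$p(s,t)\le(c_1k^3)^{t+1}(\beta e^{1/k})^s .$$
This also holds for $s>s_1$, by the choice of $s_1$. With $x=1/(\beta e^{2/k})$ we obtain
$$\sum_{s\ge1}p(s,t)x^s\le(c_1k^4)^{t+1}. \tag{3}$$

*Step 2: the skeleton.* Let $G\in\mathcal G_n$ and choose $X$ as in Lemma 3(b). Group the components of $G-X$ by their neighbourhoods. Each group, with its neighbours as terminals and without the edges between them, is a patch.

The *skeleton* $S$ consists of $G[X]$ and one new vertex for each group, joined to the neighbours of that group. It is a minor of $G$. By Lemma 3,
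$$|V(S)|+|E(S)|\le m:=c_2(n/\sqrt k+1).$$
Colour each vertex of $S$ according to whether it lies in $X$, stands for a good patch, or stands for a bad patch. Let $Z$ be the third colour class.

*Step 3: the lengths of the $Z$-chains of $S$ are bounded independently of $G$ and $n$.* Choose $N$ such that $R^N\notin\mathcal G$ for each of the finitely many tiles $R$ yielded by bad patches. Suppose that $S$ has a $Z$-chain of length $\ell$. Below, "many" means a number that tends to infinity with $\ell$, for fixed $\mathcal G$ and $k$.

By Lemma 4(a), some subtree of $S$ of maximum degree at most $3$ contains $\ell$ vertices of $Z$. Their neighbourhoods have at most $k^2$ elements. By the sunflower lemma [15] and the pigeonhole principle, we can select many of these vertices so that:

- their neighbourhoods pairwise intersect in the same set $A$;
- they all carry the same patch $P$;
- each vertex of $A$ has the same position in all their lists of terminals.

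Deleting $A$ splits the tree into at most $3k^2+1$ parts. Keep one part that contains many selected vertices, and discard the selected vertices in other parts.

Each selected vertex forms a star with its neighbours outside $A$, and these stars are disjoint. Add them to the part and contract each star. The result is connected and has maximum degree at most $3(k^2+1)$. By Lemma 4(b), it has a chain of many sets, each containing a contracted star.

Now return to $G$. A selected vertex has a tree neighbour outside $A$, so its copy of $P$ has a terminal outside $A$. That copy therefore stays connected when $A$ is deleted. Replace each contracted star by this connected graph, and each other group vertex by one of its components. We obtain disjoint connected sets $V_1,\dots,V_j$ in $G-A$, with $j$ large and consecutive sets adjacent. Each $V_i$ contains a copy $D_i$ of $P-A$.

Contract each component of $G[V_i]-D_i$ onto a neighbour in $D_i$, and delete unwanted edges and vertices. This shows that $G$ has as a minor a product of $j$ tiles yielded by $P$, with apex set $A$. If $\ell$ is large enough, some tile $R$ occurs $N$ times in this product. Then $R^N$ is a minor of $G$, a contradiction.

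*Step 4: counting.* By Lemma 3(d), there are at most $(6c)^m$ coloured skeletons up to isomorphism. Fix a representative of each. At every group vertex, number the incident edges $1,\dots,t$, and regard these numbers as edge colours.

The graph $G$ is determined by its skeleton and an assignment of patches to the group vertices. Applying an automorphism of the coloured skeleton to the assignment does not change $G$ up to isomorphism. By Step 3 and Lemma 5, it suffices to consider $Ce^m$ assignments of bad patches, where $C$ does not depend on $n$.

Automorphisms of the patches fix the terminals, so they extend independently to $G$. Hence $w(G)$ is at most the product of the weights of its good patches. These patches have at most $n$ interior vertices in total, and their values of $t+1$ sum to at most $m$. Since $x\le1$, inequality (3) gives
$$w(\mathcal G_n)\le(6c)^m\cdot Ce^m\cdot x^{-n}(c_1k^4)^m .$$
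Taking $n$th roots yields $\gamma(\mathcal G)\le\beta e^{2/k}(6ecc_1k^4)^{c_2/\sqrt k}$, which has the required form. ∎

**Corollary 1.** *If $\mathcal G$ contains all paths, then*
$$\gamma(\mathcal G)=\sup\{\gamma(R):R\text{ is full and repeatable in }\mathcal G\},$$
*and $\gamma(\mathcal G)\le\limsup_{s\to\infty} b_s^{1/s}$.*

*Proof.* Letting $k\to\infty$ in Theorem 1 gives $\gamma(\mathcal G)=\max\{1,\sup_s\beta_s\}$. Paths, with their ends as entry and exit, are repeatable tiles, so both right-hand sides are at least $1$. The first is at least each $\beta_s$ by (2), and is clearly at most $\gamma(\mathcal G)$. For the second, Lemma 1 applied to the type class $\mathcal B$ used in (2) gives $b_{ls}\ge\beta_s^{ls}$ for all $l$. ∎

Lemma 1 bounds a lower limit, so the same argument shows that $(g_n/n!)^{1/n}$ converges. Our set $\Gamma$ is thus the one defined in [2].

**Corollary 2.** *There is an algorithm that, given $\mathcal H$ and a rational $\varepsilon>0$, computes $\gamma(\mathrm{Ex}(\mathcal H))$ with error at most $\varepsilon$.*

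*Proof.* If some member of $\mathcal H$ is a disjoint union of paths, the answer is $0$. Otherwise $\beta\le\gamma\le k^{c'/\sqrt k}\beta$ and $\beta\le c$. Choose $k$ large enough and compute $\beta$. ∎

## IV. The set of growth constants is well-ordered and closed

We first show that tiles with a bounded growth constant have few apexes and no large clique minors.

Let $A_a$ be the full tile of size $1$ with $a$ apexes. Consider the tiles with $a$ apexes whose body is an $s$-vertex path from the entry to the exit. They have total weight $2^{as}$, and each is $\preceq A_a^s$. Lemma 1, with $s\to\infty$, gives $\gamma(A_a)\ge2^a$.

Let $C_t$ be the tile $K_t$ with no apex and with entry equal to exit. Its spanning subgraphs in which the entry is adjacent to all other vertices have total weight $2^{\binom{t-1}2}/(t-1)!$. Lemma 1 gives $\gamma(C_t)\to\infty$.

For a real $r\ge0$, choose $a_r\ge1$ and $t_r\ge2$ with $\gamma(A_{a_r})>r$ and $\gamma(C_{t_r})>r$. Let $\mathcal T_r$ be the set of full tiles with fewer than $a_r$ apexes whose body has no $K_{t_r+1}$ minor.

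**Lemma 6.** *(a) If a full tile $R$ is not in $\mathcal T_r$, then $\langle R\rangle$ contains $\langle A_{a_r}\rangle$ or $\langle C_{t_r}\rangle$. In particular $\gamma(R)>r$.*

*(b) There is a map $\Phi$ from $\mathcal T_r$ to graphs such that $R\preceq R'$ whenever $\Phi(R)$ is a minor of $\Phi(R')$. In particular $\mathcal T_r$ is well-quasi-ordered by $\preceq$.*

*Proof.* (a) If $R$ has at least $a_r$ apexes, contract its body and delete the surplus apexes. Otherwise, delete the apexes and contract the connected body onto $K_{t_r+1}$. One more contraction gives $C_{t_r}$.

(b) Put $q=a_r+t_r$, so that no tile in $\mathcal T_r$ has a $K_q$ minor. For $0\le a<a_r$ and $1\le i\le a+2$, choose pairwise nonisomorphic 2-connected graphs $L_{a,i}$ that contain $K_q$ and all have the same numbers of vertices and edges. For example, delete from $K_{m+q}$ the edges of nonisomorphic $m$-vertex trees, with $m$ large. For a tile $R$ with $a$ apexes, form $\Phi(R)$ by identifying a vertex of $L_{a,i}$ with the $i$th root, for each $i$.

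Take a model of $\Phi(R)$ in $\Phi(R')$. Since $L_{a,i}$ is 2-connected, its branch sets restrict to a model in one maximal 2-connected subgraph $D$ of $\Phi(R')$. As $R'$ has no $K_q$ minor, $D$ is one of the attached graphs. Comparing numbers of vertices and edges gives $D\cong L_{a,i}$. So $R'$ also has $a$ apexes, and $D$ is attached at its $i$th root.

Each branch set of $L_{a,i}$ contains exactly one vertex of $D$. Those that miss the $i$th root of $R'$ are singletons with no neighbour outside $D$. Since $R$ is full, its $i$th root has a neighbour outside $L_{a,i}$ in $\Phi(R)$. (If the entry equals the exit, use the other graph attached there.) Its branch set therefore contains the $i$th root of $R'$.

All vertices of $\Phi(R')$ outside $R'$ are thus used by vertices outside $R$. The branch sets of the vertices of $R$ now show that $R\preceq R'$. The last assertion follows from the graph minor theorem. ∎

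**Theorem 2.** *The set $\Gamma$ is well-ordered, and its order type is $\mathbf o$.*

*Proof.* Suppose that $\gamma_1>\gamma_2>\cdots$ belong to $\Gamma$. They are all positive, so Corollary 1 gives full tiles $R_i$ with $\gamma_{i+1}<\gamma(R_i)\le\gamma_i$. By Lemma 6, these tiles lie in $\mathcal T_{\gamma_1}$, and $R_i\preceq R_j$ for some $i<j$. Then $\gamma(R_i)\le\gamma(R_j)\le\gamma_{i+1}$, a contradiction.

The order type is at least $\mathbf o$ by Proposition 1. For the reverse inequality, let $\Gamma_0\subseteq\Gamma$ be the set of values $\gamma(R)$. List $\Gamma_0\cap[0,r]$ in increasing order and choose a full tile for each value. By Lemma 6, the images of these tiles under $\Phi$ form a progressive sequence. So every bounded initial segment of $\Gamma_0$ has order type at most $\mathbf o$, and hence so does $\Gamma_0$.

Since $\Gamma$ is unbounded, each of its elements has a successor in $\Gamma$. For a successor, the supremum in Corollary 1 must be attained. The successor map therefore embeds $\Gamma$ in $\Gamma_0$, preserving order. ∎

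**Theorem 3.** *The set $\Gamma$ is closed.*

*Proof.* Let $r$ be an accumulation point. By Theorem 2, it is approached from below. By Corollary 1, there are full tiles $R_i$ with $\gamma(R_i)\le r$ and $\gamma(R_i)\to r$. By Lemma 6, we may pass to a subsequence with $R_1\preceq R_2\preceq\cdots$, all in $\mathcal T_r$ and all with the same number $a$ of apexes.

The class $\mathcal G=\bigcup_i\langle R_i\rangle$ is minor-closed, and it is proper by (1). Clearly $\gamma(\mathcal G)\ge r$. Define $h$ and $b_s$ for this class.

Let $\mathcal P_s$ be the set of tiles of size $s$ that are $\preceq$ some power of some $R_i$. This set is finite, so one index $i$ serves for all its members. Lemma 1 gives
$$w(\mathcal P_s)\le es\,r^s. \tag{4}$$

A tile $B$ counted by $b_s$ need not belong to $\mathcal P_s$, but we can encode it by a slightly larger tile that belongs to some $\mathcal P_{s'}$. The graph $B^{a+1}$ has a model in some $Q=R_i^l$. The apex set $A$ of $Q$ has $a$ elements, so the branch sets of one of the $a+1$ bodies avoid $A$. We thus have a model of $B$ in $Q$ in which the branch sets of the body avoid $A$.

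For each edge of $B$, choose an edge of $Q$ that represents it, and call these edges *essential*. For an apex $y$ of $B$ with branch set $M_y$, call a component of $Q[M_y\setminus A]$ a *fragment* if it is incident with an essential edge. Modify $Q$ as follows.

1. Contract each fragment, and each branch set of the body of $B$, to a vertex. Let $W$ be the set of these vertices.
2. In the body, contract a shortest path from the entry to $W$. Then do the same for the exit.
3. If a fragment is neither the entry nor the exit, and its set $M_y$ meets $A$, contract it into a neighbour in $M_y\cap A$. Such a neighbour exists because $M_y$ is connected.
4. Delete the body vertices outside $W$ and all edges that are not essential.

The result is a tile $B'\preceq Q$. Its body consists of the body of $B$ and at most $(h-1)+2$ fragments, each attached by an essential edge. Hence $B'\in\mathcal P_{s'}$ with $s\le s'\le s+h+1$.

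Mark $B'$ by listing the remaining fragments, and by recording the entry, the exit and the number of apexes of $B$. Also record which set $M_y$, if any, contains each fragment and each vertex of $A$. The number of possible markings is polynomial in $s$. We recover $B$ by merging, for each $y$, the vertices assigned to $y$ into one apex, and discarding the unassigned apexes. Automorphisms of the marked tile restrict injectively to automorphisms of $B$.

The marking principle and (4) now give $b_s\le (s+1)^{O(1)}r^s$. By Corollary 1, $\gamma(\mathcal G)\le r$, and so $r\in\Gamma$. ∎

**Remark.** The marking principle remains true when every isomorphism class has weight $1$. The proofs of Theorem 1, of well-ordering and of closedness then apply to unlabelled counting. The only change is that a class omitting a path has no repeatable tile, so its growth constant is $0$ or $1$. Thus the unlabelled growth constants also form a closed well-ordered set.

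## V. Every fixed threshold can be decided in polynomial time

Corollary 1 gives a witness for each inequality $\gamma(\mathcal G)>r$. We now show that finitely many witnesses serve for all classes.

**Theorem 4.** *For every real $r\ge0$ there is a finite set $\mathcal R_r$ of tiles such that a proper minor-closed class $\mathcal G$ satisfies $\gamma(\mathcal G)>r$ if and only if some tile of $\mathcal R_r$ is repeatable in $\mathcal G$.*

*Proof.* By Lemma 6(b), the set $\{R\in\mathcal T_r:\gamma(R)>r\}$ has finitely many minimal elements, and each of its members lies above one of them. Let $\mathcal R_r$ consist of these minimal elements together with $A_{a_r}$ and $C_{t_r}$. All these tiles have growth constant above $r$, which proves one implication.

Conversely, if $\gamma(\mathcal G)>r$, then Corollary 1 gives a full repeatable tile $R$ with $\gamma(R)>r$. By the choice of $\mathcal R_r$ and Lemma 6(a), $\langle R\rangle$ contains $\langle R'\rangle$ for some $R'\in\mathcal R_r$. ∎

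**Corollary 3.** *For every fixed real $r$, there is a polynomial time algorithm that decides from $\mathcal H$ whether $\gamma(\mathrm{Ex}(\mathcal H))>r$.*

*Proof.* We may assume $r\ge0$. A tile $R$ is repeatable in $\mathrm{Ex}(\mathcal H)$ exactly when no member of $\mathcal H$ belongs to $\langle R\rangle$. Each of the finitely many classes $\langle R\rangle$ with $R\in\mathcal R_r$ has finitely many excluded minors [3]. The presence of a fixed minor can be tested in cubic time [4]. ∎

The algorithm depends on $r$, and the proof does not construct it from $r$.

## VI. Computing the smallest growth constants

For $j\ge0$, put
$$f_j(x)=x\exp\Big(x\sum_{i=0}^j\frac{x^i}{i!}\Big),\qquad f_\infty(x)=x\exp(xe^x).$$
Let $1/\xi_j$ and $1/\kappa$ be the positive roots of $f_j(x)=1$ and $f_\infty(x)=1$. Then $\xi_0=\xi$, $\xi_1\approx2.058$, and $\xi_j$ increases to $\kappa\approx2.125$.

**Theorem 5.** *The elements of $\Gamma\cap[0,\kappa]$ are exactly*
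$$0<1<\xi_0<2<\xi_1<\xi_2<\cdots<\kappa .$$
*In particular, $(\xi,2)$ is a gap and $\kappa$ is the smallest accumulation point of $\Gamma$.*

*Proof.* We count graphs formed from a path, the *spine*, by decorating its vertices or edges independently. In each family below there is at most one apex. After its deletion, the spine is the unique shortest path between its ends, so marking the spine costs only a polynomial factor. If $f$ is the exponential generating function of one decorated step of the spine, the growth constant of the family is therefore the inverse of the positive root of $f(x)=1$.

Let $Y_j$ be the tile with no apex in which one vertex is both entry and exit, and is joined to the centre of a star with $j$ leaves. The connected graphs of $\langle Y_j\rangle$ are the spines whose vertices carry any number of pendant stars with at most $j$ leaves each. Here $f=f_j$. The generating function of the whole class is bounded coefficientwise by $\exp(f_j/(1-f_j))$, so $\gamma(Y_j)=\xi_j$.

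Now let $R$ be any full tile, and let $Q$ be a shortest path in its body from the entry to the exit. If $R$ has at least two apexes, then $\gamma(R)\ge4$. If the body is $Q$ and there is no apex, then $\gamma(R)=1$. If the body is $Q$ and there is one apex, then $\gamma(R)=2$. Indeed, $A_1\preceq R$, and deleting at most one vertex turns each graph of $\langle R\rangle$ into a disjoint union of paths.

In the following cases, contracting edges in powers of $R$ shows that $\langle R\rangle$ contains the family indicated.

| Case | Decorations | $f(x)$ |
|---|---|---|
| One apex, and a body vertex outside $Q$ | leaves, and an optional edge to the apex | $2xe^x$ |
| No apex, and disjoint paths from the entry and the exit to some cycle | leaves, and an optional triangle on each spine edge | $x(1+x)e^x$ |
| No apex, and a cycle without such paths | pendant triangles, and pendant paths with at most 2 vertices | $xe^{x+3x^2/2}$ |
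| No apex, and a vertex at distance 3 from $Q$ | pendant paths with at most 3 vertices | $xe^{x+x^2+x^3}$ |

In the third case, Menger's theorem gives one vertex that separates the entry and the exit from the cycle. We can therefore contract both onto a single vertex of the cycle.

For $0<x\le1/2$ we have
$$\log(1+x)>x(e^x-1),\qquad e^x<1+\tfrac32x,\qquad e^x<1+x+x^2 .$$
So each $f$ in the table exceeds $f_\infty$ at $1/\kappa<1/2$. Hence $\gamma(R)>\kappa$ in all four cases.

In the remaining case, $R$ has no apex and is a tree consisting of $Q$ and at least one pendant star. Let $j$ be the largest number of leaves of such a star. Then $Y_j\preceq R\preceq Y_j^l$ for some $l$, so $\gamma(R)=\xi_j$.

The values $\gamma(R)\le\kappa$ are thus $1$, $2$ and the $\xi_j$. By Corollary 1, the only other possible positive element of $\Gamma\cap[0,\kappa]$ is $\kappa$. It belongs to $\Gamma$ by Theorem 3. ∎

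**Example 1.** For $\xi\le r<2$, this proof shows that $\mathcal R_r$ can be taken to consist of three tiles: $A_1$, $Y_1$, and the triangle with distinct entry and exit. A class has growth constant at least $2$ if one of them is repeatable, and at most $\xi$ otherwise.

## VII. Conclusion

Gluing tiles of a common type loses so little that the growth constant of a minor-closed class is determined by its repeatable tiles. This turns questions about classes into questions about single finite graphs. It follows that the growth constants form a closed well-ordered set of order type $\mathbf o$, that they can be computed to any accuracy, and that each threshold has finitely many obstructions.

Several questions remain. The approximation algorithm is far too slow for numerical use. We do not know whether $\gamma(\mathrm{Ex}(\mathcal H))>r$ is decidable when a rational $r$ is part of the input. Finally, Theorem 2 identifies the order type of $\Gamma$ with $\mathbf o$, but does not express this ordinal in a standard notation system.
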